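\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{review}[theorem]{Review}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\ii}{\mathrm i}
\newcommand{\op}{\operatorname}
\newcommand{\Emb}{\op{SympEmb}}

\title{Essential and inessential tori in spaces of symplectic embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rotating the coordinate planes maps the $n$--torus into the space of symplectic embeddings between two nested $2n$--dimensional ellipsoids. We give a condition on their action spectra under which this torus is a retract of every compact set of embeddings that contains it. The torus then injects on homology with any coefficients. The condition is also necessary in dimension four, and in every dimension when the sizes of the domain differ by a factor of at most three. For thin ellipsoids we prove injectivity over $\Z$ beyond this condition. The proofs use equivariant $K$--theory, explicit null--homotopies and holomorphic spheres in families of blow--ups.
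\end{abstract}

\section{Introduction}

Symplectic rigidity takes two forms. An embedding may fail to exist although there is enough volume, and a family of embeddings may fail to contract although there is no smooth obstruction. Ellipsoids are the basic test case for both. For $a\in(0,\infty)^n$, put
\[
H_a(z)=\sum_{j=1}^n\frac{\pi|z_j|^2}{a_j},\qquad E(a)=\{z\in\C^n\mid H_a(z)\le1\}.
\]
We use the Liouville form $\lambda=\frac12\sum(x_jdy_j-y_jdx_j)$ and write $\omega=d\lambda$.

The existence problem goes back to Gromov \cite{G}, and McDuff \cite{M11} solved it for four--dimensional ellipsoids. Less is known about the space $\Emb(E(a),E(b))$ of symplectic embeddings of $E(a)$ into the interior of $E(b)$, with the $C^\infty$ topology. Its components are understood in dimension four.

\begin{theorem}[{\cite[Corollary 1.6]{M09}}]\label{thm:mcduff}
If $n=2$, then $\Emb(E(a),E(b))$ is empty or path connected.
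\end{theorem}

From now on, $n\ge2$, the sequences $a$ and $b$ are nondecreasing, and $a_j<b_j$ for all $j$. For $\theta\in T^n=(\R/2\pi\Z)^n$, let $U_\theta=\op{diag}(e^{\ii\theta_1},\dots,e^{\ii\theta_n})$ and consider
\[
\Phi:T^n\to\Emb(E(a),E(b)),\qquad\Phi(\theta)=U_\theta|_{E(a)}.
\]
For $1\le i<n$, let $\ell_i$ be the loop $t\mapsto t(e_i-e_{i+1})$ in $T^n$. It contracts in $U(n)$, but it need not contract among embeddings.

\begin{theorem}[{Munteanu \cite[Theorem 1.4]{Mu}}]\label{thm:mu}
If $n=2$ and $b_1<\min(a_2,2a_1)$, then $\Phi\circ\ell_1$ is noncontractible.
\end{theorem}

\begin{theorem}[Chaidez--Munteanu \cite{CM}]\label{thm:cm}
If $b_i<a_{i+1}$ for all $i<n$ and $b_n<2a_1$, then $\Phi_*$ is injective on homology with $\Z/2$--coefficients.
\end{theorem}

Munteanu asked what happens when $2a_1<b_1<a_2$ \cite[Question 1.5]{Mu}. Chaidez and Munteanu expected their theorem to hold over $\Z$ and for convex toric domains. Related work treats isotopy classes of embeddings of toric domains \cite{GU,Co} and families of balls in other manifolds \cite{ALP,AKP,BC}. We know of no later improvement of Theorem \ref{thm:cm}.

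\subsection{Main results}

The relevant condition compares all multiples of the $a_j$ and the $b_j$.

\begin{definition}
A number $L>0$ is a \emph{gap} if it lies in none of the open intervals $(ka_j,kb_j)$, where $k\ge1$ is an integer and $1\le j\le n$. An index $i\in\{1,\dots,n-1\}$ is \emph{separated} if there is a gap $L$ with $b_i\le L\le a_{i+1}$. We write $I$ for the set of separated indices and define
\[
\chi:T^n\to T^{|I|+1},\qquad\chi(\theta)=(\theta_{i+1}+\dots+\theta_n)_{i\in I\cup\{0\}}.
\]
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
For every compact set $Z\subset\Emb(E(a),E(b))$ containing $\Phi(T^n)$, there is a continuous map $\rho:Z\to T^{|I|+1}$ with $\rho\circ\Phi=\chi$.

In particular, if every index is separated, then $\Phi(T^n)$ is a retract of $Z$, and $\Phi_*$ is injective on homology with coefficients in any abelian group.
\end{theorem}

Every index is separated if $b_i\le a_{i+1}$ for all $i<n$ and $b_{n-1}\le2a_1$, since each $b_i$ with $i<n$ is then a gap. This case contains Theorems \ref{thm:mu} and \ref{thm:cm}, and it puts no upper bound on $a_n$ or $b_n$. Every index is also separated for \emph{any} strictly increasing $a$, once $b_1,\dots,b_{n-1}$ are close enough to $a_1,\dots,a_{n-1}$.

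In a range much larger than that of Theorem \ref{thm:cm}, the main theorem detects everything that survives.

\begin{theorem}[Sharpness]\label{thm:sharp}
Suppose that $n=2$ or that $a_n\le3a_1$. Then $\Phi$ factors through $\chi$ up to homotopy, and $\ker\Phi_*=\ker\chi_*$ on homology with any coefficients. Thus $\Phi_*$ is injective if and only if every index is separated.

For arbitrary $n$ and $a$, the loop $\Phi\circ\ell_i$ is contractible if $b_i>\min(a_{i+1},2a_i)$.
\end{theorem}

For $n=2$, the loop is therefore contractible exactly when $b_1>\min(a_2,2a_1)$. This answers Munteanu's question. For $a_n\le2a_1$, injectivity is equivalent to the inequalities $b_i\le a_{i+1}$ for all $i<n$.

It is natural to hope that Theorem \ref{thm:sharp} holds for all $a$. It does not. The intervals $(ka_1,kb_1)$ overlap for large $k$, so thin ellipsoids have few gaps, yet their tori can remain essential.

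\begin{theorem}[Thin ellipsoids]\label{thm:thin}
For every $n$ and $\epsilon>0$ there is an $R$ such that the following hold whenever $a_{j+1}\ge Ra_j$ for all $j<n$.
\begin{itemize}
\item[(a)] If $\sum_{j<n}2^{-j}\,b_j/a_j\le1-\epsilon$, then $\Phi_*$ is injective on integral homology.
\item[(b)] If $\prod_{j<n}b_j/a_j\ge2+\epsilon$, then $\Phi\circ\ell_{n-1}$ is contractible.
\end{itemize}
\end{theorem}

Finally, when sizes are repeated, the torus can be replaced by the full unitary symmetry group.

\begin{proposition}\label{prop:unitary}
Let $G=U(n_1)\times\dots\times U(n_r)$ be the stabilizer of $E(a)$ in $U(n)$. If every $i$ with $a_i<a_{i+1}$ is separated, then $G\to\Emb(E(a),E(b))$ is injective on homology with any coefficients.
\end{proposition}

\begin{remark}[Toric domains]
Let $X$ and $X'$ be $T^n$--invariant compact domains with $E(a)\subset X\subset\op{int}X'$. Suppose that for each $i<n$,
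\[
\pi(|z_1|^2+\dots+|z_i|^2)\le L_i:=\min(a_{i+1},2a_1)\quad\text{on }X'.
\]
Then $T^n$ is a retract of every compact subset of $\Emb(X,X')$ that contains it. Indeed, such a subset restricts to embeddings of $E(a)$ into $E(L_i,\dots,L_i,B,\dots,B)$ for large $B$, with $L_i$ repeated $i$ times. The index $i$ is separated for this pair, so Theorem \ref{thm:main} applies for each $i$ in turn. This extends the theorem of \cite{Mu} on convex toric domains to all dimensions.
\end{remark}

\begin{remark}[What remains open]
We do not determine the exact range of injectivity when $n\ge3$ and $a_n>3a_1$. The two bounds in Theorem \ref{thm:thin} do not meet for $n\ge3$, and part (a) makes no claim about torsion coefficients. Example \ref{ex:36} shows that the constant $3$ in Theorem \ref{thm:sharp} cannot be raised to $3.6$.
\end{remark}

\begin{remark}[Sources of the methods]
The proof of Theorem \ref{thm:main} is a version for families of the linking arguments of Ekeland--Hofer and Hofer--Zehnder \cite{EH,HZ}. The use of $K$--theoretic Euler classes to study equivariant maps of spheres is classical \cite{AT}. Our null--homotopies combine an equivariant form of toric mutation (compare \cite{CV}) with the suspension of Buse--Hind \cite{BH}. Theorem \ref{thm:thin}(a) uses blow--ups as in \cite{MP} and Gromov--Witten invariants of families as in \cite{LO}. Its curves are modeled on those used for stabilized embeddings in \cite{HK,MS}.
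\end{remark}

\noindent\textbf{Organization.} Background is collected in \S\ref{sec:setup}. In \S\ref{sec:proof} we prove Theorems \ref{thm:main} and \ref{thm:sharp} and Proposition \ref{prop:unitary}, and in \S\ref{sec:thin} we prove Theorem \ref{thm:thin}. The null--homotopies that these proofs require are constructed in \S\ref{sec:spaces}.

\section{Geometric setup}\label{sec:setup}

This section fixes notation and states the standard results that we use. The material of \S\ref{sub:curves} is needed only in \S\ref{sec:thin}.

\subsection{Action functionals and Euler classes}

\begin{review}[The action functional]
For a Hamiltonian $K:\C^n\to\R$ and a loop $x:\R/\Z\to\C^n$, set
\[
\A_K(x)=\int x^*\lambda-\int_0^1K(x(t))\,dt.
\]
The $L^2$--gradient is $-\ii\dot x-\nabla K(x)$, so the critical points are the $1$--periodic orbits of $K$. The circle acts on loops by time translation and preserves $\A_K$. We write $F_N$ for the space of loops $x=\sum_{|k|\le N}e^{2\pi\ii kt}x_k$.
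\end{review}

\begin{example}[Ellipsoids]\label{ex:ell}
On the level $H_a=s$, the flow of $f(H_a)$ turns $z_j$ through $f'(s)/a_j$ full rotations in unit time. A $1$--periodic orbit on this level has action $sf'(s)-f(s)$. For $K=LH_a$, the action functional is the quadratic form
\begin{equation}\label{eq:Q}
Q_a(x)=\pi\sum_{k,j}\Big(k-\frac L{a_j}\Big)|x_{k,j}|^2.
\end{equation}
\end{example}

\begin{review}[Equivariant $K$--theory \cite{Se}]\label{rev:K}
If $S^1$ acts trivially on a compact Hausdorff space $B$, then $K_{S^1}(B)=K(B)[q,q^{-1}]$, where $q$ is the standard character. Write $\Lambda_t(V)=\sum_kt^k[\Lambda^kV]$. The Euler class $\Lambda_{-1}(V)$ of an equivariant complex vector bundle is multiplicative, and it vanishes if $V$ has a nowhere zero equivariant section. By the Thom isomorphism, it generates the kernel of the pullback $K_{S^1}(B)\to K_{S^1}(S(V))$ to the sphere bundle.
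\end{review}

\subsection{Holomorphic curves and blow--ups}\label{sub:curves}

\begin{review}[Gromov--Witten invariants \cite{FO,LT}]\label{rev:GW}
Let $Y$ be a closed symplectic $2d$--manifold, and let $A\in H_2(Y;\Z)$ be a nonzero class with $c_1(A)=3-d$. The genus zero invariant $GW_A\in\Q$ is unchanged by deformations of the symplectic form. It vanishes if some tame almost complex structure $J$ admits no genus zero stable map in class $A$. Suppose instead that all such stable maps are embedded spheres near which $J$ is integrable, and that their normal bundles have $H^1=0$. Then $GW_A$ is the number of these spheres.
\end{review}

\begin{review}[Weighted blow--ups \cite{CLS}]\label{rev:blowup}
Let $\mu$ be a primitive vector of $n$ positive integers. Choose a projective toric resolution $\widetilde\C^n\to\C^n$ of the blow--up with weights $\mu$, which is an isomorphism away from the origin. It carries a toric exceptional divisor $D'$ with $-D'$ ample.

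For $N=\prod\mu_l$, the ideal $(z_1^{N/\mu_1},\dots,z_n^{N/\mu_n})$ pulls back to $\mathcal O(-ND)$ for an exceptional $\Q$--divisor $D$. A curve $u$ that is contracted to the origin has $D\cdot u\le0$. For any other curve, $D\cdot u$ is the weighted multiplicity
\[
\tau(u)=\sum_{u(\zeta)\mapsto0}\ \min_l\frac{\op{ord}_\zeta(z_l\circ u)}{\mu_l}.
\]
The ray through $\mu$ gives a divisor $D_\mu$, with coefficient $\sum\mu_l-1$ in the relative canonical divisor. Near its open orbit, $z_l$ is a unit times the $\mu_l$th power of a local equation of $D_\mu$. A germ with $\op{ord}z_l=\mu_l$ for all $l$ lifts to a germ that meets this open orbit transversely.
\end{review}

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $\varphi:E(L/\mu_1,\dots,L/\mu_n)\to(M,\omega)$ be a symplectic embedding of codimension zero that is holomorphic for a tame $J$. Every nonconstant $J$--holomorphic sphere $u$ satisfies $\omega(u)>L\tau(u)$, where $\tau$ is computed in the chart $\varphi$.
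\end{lemma}

\begin{proof}
Put $c_l=L/\mu_l$. Let $r:\C^n\setminus0\to\partial E(c)$ be the retraction along the holomorphic flow $z_l\mapsto e^{t/c_l}z_l$. The form $\alpha=r^*\lambda$ is invariant under this flow. At a point of $\partial E(c)$, the kernel of $d\alpha$ contains the complex line spanned by the flow direction, and $d\alpha=\omega$ on its orthogonal complement. Hence $d\alpha\ge0$ on complex lines.

We have $\alpha=\sum x_l\,d\arg z_l/2\pi$ with $x_l\ge0$ and $\sum x_l/c_l=1$. So the integral of $u^*\alpha$ over a small circle around a preimage $\zeta$ of the origin is at least $\min_lc_l\op{ord}_\zeta(z_l\circ u)-o(1)$. If $u$ is transverse to $\partial E(c)$, Stokes' theorem shows that the area of $u$ inside the ellipsoid is at least $L\tau(u)$. In general, apply this to $E(tc)$ for generic $t\uparrow1$. Since $\omega$ is exact on the ellipsoid, $u$ also has positive area outside it.
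\end{proof}

\section{Proof of the main result}\label{sec:proof}

Here is an outline. To an embedding $\varphi$ we attach a Hamiltonian none of whose periodic orbits has positive action. A small sphere of loops near $\varphi(0)$ has positive action, so the gradient flow carries it to arbitrarily high levels. This gives a family of $S^1$--equivariant maps between spheres of equal dimension. A comparison of Euler classes then trivializes certain vector bundles, and the trivializations define $\rho$. The proof of Theorem \ref{thm:sharp} also uses Proposition \ref{prop:contract}, which is proved in \S\ref{sec:spaces}.

\subsection{Equivariant maps of spheres}

Fix a gap $L$, a closed subgroup $G\subset U(n)$ that preserves $E(a)$, and a compact set $Z\subset\Emb(E(a),E(b))$ that is invariant under $\varphi\mapsto\varphi\circ g$ for $g\in G$. Put $m_j=\lfloor L/b_j\rfloor$.

Since $L$ is a gap, $m_jb_j\le L\le(m_j+1)a_j$. By compactness of $Z$, we may replace $b$ by $(1-\delta)b$ and $L$ by $(1-\delta/2)L$ for a small $\delta>0$. Keeping the same $m_j$, we then have
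\begin{equation}\label{eq:gap}
m_ja_j\le m_jb_j<L<(m_j+1)a_j<(m_j+1)b_j.
\end{equation}
Thus the forms $Q_a$ and $Q_b$ of \eqref{eq:Q} are nondegenerate. On $F_N$ they have the same positive eigenspace
\[
P_N=\op{span}\{e^{2\pi\ii kt}e_j\mid m_j<k\le N\}.
\]
Its sphere $S(P_N)=\{Q_a=1\}$ is preserved by $G\times S^1$.

Let $L_0=\max_jm_jb_j$, and choose $\eta>0$ and $h$ with $(1+\eta)L_0<h<L$. Let $f:[0,1]\to\R$ be smooth and concave, with $f(s)=Ls$ near $0$ and $f=h$ near $1$. Let $\tilde f:[1,\infty)\to\R$ be smooth and convex, with $\tilde f=h$ near $1$ and $\tilde f'=L$ on $[1+\eta,\infty)$. For $\varphi\in Z$, define
\[
K_\varphi=\begin{cases}
f\circ H_a\circ\varphi^{-1}&\text{on }\varphi(E(a)),\\
h&\text{on }E(b)\setminus\varphi(E(a)),\\
\tilde f\circ H_b&\text{outside }E(b).
\end{cases}
\]
This smooth function depends continuously on $\varphi$, and $K_{\varphi\circ g}=K_\varphi$. The function $R_\varphi=K_\varphi-LH_b$ is constant outside a fixed compact set. So it is bounded, with all its derivatives, uniformly in $\varphi$. We write
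\[
\A_\varphi(x)=\A_{K_\varphi}(x)=Q_b(x)-\int_0^1R_\varphi(x)\,dt.
\]

\begin{lemma}[Periodic orbits]\label{lem:orbits}
Every $1$--periodic orbit of $K_\varphi$ has action at most $0$.
\end{lemma}

\begin{proof}
The form $\varphi^*\lambda-\lambda$ is exact. So an orbit in $\varphi(E(a))$ has action $sf'(s)-f(s)$, which is nonpositive because $f$ is concave and $f(0)=0$. Orbits in $E(b)\setminus\varphi(E(a))$ are constant and have action $-h$.

An orbit on a level $H_b=s>1$ has $\tilde f'(s)=kb_j$ for some $j$ and some integer $k\ge0$. Since $\tilde f'\le L$, \eqref{eq:gap} gives $\tilde f'(s)\le L_0$. Hence $s<1+\eta$, and the action is at most $(1+\eta)L_0-h<0$.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Let $\epsilon>0$. For each sufficiently large $N$ there is a $\kappa>0$ such that the $L^2$--gradient of $\A_\varphi|_{F_N}$ has norm at least $\kappa$ on $\{\A_\varphi\ge\epsilon\}$, for all $\varphi\in Z$.
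\end{lemma}

\begin{proof}
The gradient is $\mathcal Dx-\Pi_N\nabla R_\varphi(x)$. Here $\Pi_N$ is the projection to $F_N$, and $\mathcal D$ is diagonal with eigenvalues $2\pi(k-L/b_j)$. By \eqref{eq:gap}, $\|\mathcal Dx\|_{L^2}\ge c\|x\|_{H^1}$ for some $c>0$. The second term is uniformly bounded. So the gradient is large outside a bounded set, and it suffices to exclude critical points with $\A_\varphi\ge\epsilon$.

Suppose that there are such points $x_\nu$, for embeddings $\varphi_\nu$ and integers $N_\nu\to\infty$. They are bounded in $H^1$. Along a subsequence, $\varphi_\nu\to\varphi$, and $x_\nu\to x$ weakly in $H^1$, uniformly, and strongly in $H^{1/2}$. Then $\mathcal Dx=\nabla R_\varphi(x)$ and $\A_\varphi(x)\ge\epsilon$. This contradicts Lemma \ref{lem:orbits}.
\end{proof}

\begin{lemma}[Linking]\label{lem:link}
For all large $N$ there is a continuous map $F:Z\times S(P_N)\to S(P_N)$ that is $S^1$--equivariant in the second variable and satisfies $F(\varphi\circ g,y)=F(\varphi,gy)$ for $g\in G$.
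\end{lemma}

\begin{proof}
The function $v\mapsto K_\varphi(\varphi(0)+d\varphi_0v)-LH_a(v)$ on $\C^n$ has vanishing $2$--jet at $0$ and uniformly bounded third derivatives. So it is at most $c|v|^3$, with $c$ independent of $\varphi$. For $y\in S(P_N)$, put
\[
j_\varphi(y)=\varphi(0)+\delta\,d\varphi_0\,y.
\]
This loop lies in $F_N$, because real linear maps of $\C^n$ preserve $F_N$. Affine symplectic maps preserve the integral of $\lambda$ over loops, so
\[
\A_\varphi(j_\varphi(y))\ge\delta^2Q_a(y)-c\delta^3\|y\|_{L^3}^3.
\]
On $P_N$, the form $Q_a$ is equivalent to the square of the $H^{1/2}$--norm, uniformly in $N$. Also $H^{1/2}$ embeds in $L^3$. So we can fix $\delta>0$, independent of $N$ and $\varphi$, for which the right side is at least $\epsilon:=\delta^2/2$.

Take $N$ and $\kappa$ from Lemma \ref{lem:compact}. The upward gradient flow of $\A_\varphi|_{F_N}$ is complete, since the gradient is globally Lipschitz. Apply it to $j_\varphi(y)$ for a fixed time $T$ with $\kappa^2T>\sup_\varphi\|R_\varphi\|_\infty$. The resulting loop $x$ has $Q_b(x)=\A_\varphi(x)+\int R_\varphi(x)\,dt>0$. Its projection to $P_N$ is therefore nonzero, and we let $F(\varphi,y)$ be the normalized projection.

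Each step commutes with time translation. The last assertion holds because $K_{\varphi\circ g}=K_\varphi$ and $j_{\varphi\circ g}(y)=j_\varphi(gy)$.
\end{proof}

The compact group $G$ acts freely on $Z$, so $Z\to B=Z/G$ is a principal bundle. By \eqref{eq:gap}, $m_j=\lfloor L/a_j\rfloor$. Hence $G$ preserves $\op{span}\{e_j\mid m_j<k\}\subset\C^n$ for each $k\ge1$. Let $W_k\to B$ be the associated vector bundle and let $r_k$ be its rank.

\begin{lemma}[Stable triviality]\label{lem:trivial}
The bundle $W_1$ is stably trivial.
\end{lemma}

\begin{proof}
Consider the $S^1$--bundle $\mathcal P=Z\times_GP_N=\bigoplus_{k=1}^NW_k\otimes q^k$ over $B$. The map $F$ descends to an equivariant map $S(\mathcal P)\to S(P_N)$. This is a nowhere zero section of the product bundle with fiber $P_N$ over $S(\mathcal P)$. By Review \ref{rev:K}, there is a $\xi\in K(B)[q,q^{-1}]$ with
\[
\prod_{k=1}^N(1-q^k)^{r_k}=\xi\cdot\prod_{k=1}^N\Lambda_{-q^k}(W_k).
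\]
Both products are polynomials in $q$ of degree $\sum kr_k$ with constant term $1$. Their leading coefficients are units, being line bundles up to sign. Comparing the lowest and highest terms gives $\xi=1$. Comparing the coefficients of $q$ then gives $[W_1]=r_1$ in $K(B)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp} and Proposition \ref{prop:unitary}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $G=T^n$ and enlarge $Z$ to the compact set $Z\cdot G$. For $i\in I$, choose a gap $L\in[b_i,a_{i+1}]$. For $i=0$, use the gap $L=a_1$. In either case $m_j=0$ exactly when $j>i$.

By Lemma \ref{lem:trivial}, the line bundle $\det W_1$ is trivial. A unitary trivialization is a continuous map $\rho_i:Z\to S^1$ with
\[
\rho_i(\varphi\circ U_\theta)=e^{\ii(\theta_{i+1}+\dots+\theta_n)}\rho_i(\varphi).
\]
Normalize it to equal $1$ at the inclusion, and set $\rho=(\rho_i)_{i\in I\cup\{0\}}$.

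Singular chains have compact support, so $\ker\Phi_*\subset\ker\chi_*$ with any coefficients. If every index is separated, then $\chi$ is an automorphism of $T^n$, and $\Phi\circ\chi^{-1}\circ\rho$ is a retraction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unitary}]
Let $Z$ be a compact $G$--invariant set containing $G$. The same choices of $L$ show that the bundle over $Z/G$ associated to $\C^{n_s}\oplus\dots\oplus\C^{n_r}$ is stably trivial for each $s$. Hence so is the bundle associated to each $\C^{n_s}$. Unitary trivializations give a map $Z\to\prod_sU(n_s+N)$ whose restriction to $G$ is a translate of the standard inclusion. That inclusion induces a split injection of free abelian groups on integral homology. It is therefore injective with any coefficients.
\end{proof}

For $1\le i<n$, put
\[
\bar a_i=\min(a_{i+1},2a_i),\qquad\Delta_i=\{L\mid b_i\le L\le\bar a_i\}.
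\]

\begin{proposition}[Contraction]\label{prop:contract}
Suppose that $\Delta_i$ is empty, or that it is covered by intervals $(k_ja_j,k_jb_j)$ with positive integers $k_j$ and \emph{distinct} indices $j<i$. Then $\Phi\circ\ell_i$ is contractible.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The last assertion is the case $\Delta_i=\emptyset$ of the proposition.

Now let $i\notin I$. Then $\Delta_i$ contains no gap, so it is covered by intervals $(ka_j,kb_j)$. Such an interval can meet $\Delta_i$ only if $ka_j<\bar a_i$ and $kb_j>b_i$. These inequalities force first $j\le i$, then $k\ge2$, and then $j<i$. If $n=2$, it follows that $\Delta_i$ is empty. If $a_n\le3a_1$, it follows that $k=2$, so each $j$ occurs at most once. In both cases $\Phi\circ\ell_i$ is contractible.

The loops $\ell_1,\dots,\ell_{n-1}$ and $t\mapsto te_1$ split $T^n$ as a product of circles. Up to signs, $\chi$ is the projection that forgets the circles $\ell_i$ with $i\notin I$. Since $\Phi(\ell_i(t)+\theta)=\Phi(\ell_i(t))\circ U_\theta$, a contraction of $\Phi\circ\ell_i$ deforms $\Phi$ to a map that is independent of that circle. Doing this for each $i\notin I$ factors $\Phi$ through $\chi$. Hence $\ker\chi_*\subset\ker\Phi_*$, and Theorem \ref{thm:main} gives the reverse inclusion.
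\end{proof}

\section{Thin ellipsoids}\label{sec:thin}

We deduce Theorem \ref{thm:thin}(a) from the following criterion. A null--homology of a loop in $T^n$ produces a family of blow--ups over a closed surface. We find a nonzero Gromov--Witten invariant of this family, in a class whose curves would violate Lemma \ref{lem:mono}.

\begin{proposition}\label{prop:curve}
Let $1\le i<n$. For $l<i$, let $k_l\ge i-1$ and $p_l\ge0$ be integers with $k_lb_l<b_{l+1}$. Put $p_i=d_i=1$ and
\begin{equation}\label{eq:mu}
d_l=p_l+k_ld_{l+1},\qquad\mu_l=p_l+d_l+1\qquad(l<i).
\end{equation}
Put $\mu_i=2$, put $\mu_l=1$ for $l>i$, and let $L=\sum_{l\le i}p_lb_l$. Suppose that $L\le\mu_la_l$ for all $l\le n$. Then no $v\in\Z^n=H_1(T^n;\Z)$ whose first nonzero entry is $v_i$ lies in $\ker\Phi_*$.
\end{proposition}

We keep this notation until the proposition is proved.

\subsection{Sections of a Bott tower}

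On $\R^i$, set $y_1=x_1$ and $y_{l+1}=x_{l+1}+k_ly_l$. Since $k_lb_l<b_{l+1}$, the polytope $\{x_l\ge0,\ y_l\le b_l\}$ is a Delzant cube. Its toric manifold $(X,\omega)$ is an iterated $\C P^1$--bundle.

Let $P_l$ and $Q_l$ be the homogeneous coordinates that vanish over the facets $x_l=0$ and $y_l=b_l$. The complement of the divisors $\{Q_l=0\}$ is a copy of $\C^i$. Its coordinates $w_l$ have the form $P_l/Q_l$ divided by a monomial in $Q_{l+1},\dots,Q_i$. The polytope contains the simplex with vertices $0$ and $b_le_l$. So the interior of $E(b_1,\dots,b_i)$ embeds symplectically in this affine chart.

A curve has \emph{class} $p'$ if $Q_l$ has degree $p'_l$ on it. Its area is then $\sum p'_lb_l$. By a \emph{section} we mean a holomorphic section of $w_i:X\to\C P^1$, parametrized by $t=w_i$, whose value at $t=0$ lies in $\C^i$. Define $d'_l$ and $\mu'_l$ from $p'$ as in \eqref{eq:mu}. A section of class $p'$ is given by polynomials $(P_l,Q_l)_{l<i}$ of degrees at most $(d'_l,p'_l)$. They satisfy $Q_l(0)=1$ and have no common zero as binary forms of these degrees. Thus level $l$ contributes $\mu'_l$ parameters, and $w_l(t)$ depends only on the levels $l,\dots,i-1$.

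\begin{lemma}[Pad\'e approximation]\label{lem:pade}
There are polynomials $g_1,\dots,g_{i-1}$ with the following properties. For a section, write $\nu_l=\op{ord}_{t=0}(w_l-g_l(t))$.
\begin{itemize}
\item[(a)] Exactly one section $C$ of class $p$ has $\nu_l\ge\mu_l$ for all $l<i$. It has $\nu_l=\mu_l$, and no nonzero first order deformation of $C$ satisfies these conditions.
\item[(b)] Let $0\le\tau\le1$. A section $C'$ of any class with $\nu_l\ge\tau\mu_l$ for all $l<i$ has $\omega(C')\ge\tau L$. The inequality is strict if $\tau<1$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the map that sends a section of class $p$ to $(w_l\bmod t^{\mu_l})_{l<i}$. Suppose that two sections have the same image and agree above level $l$. Then $P_lQ'_l-P'_lQ_l$ has degree less than $\mu_l$ and vanishes to order $\mu_l$. So it is zero, and the sections agree at level $l$. By descending induction, the map is injective. It is a holomorphic map between manifolds of equal dimension, hence an open embedding. So (a) holds on a nonempty open set of tuples $(g_l)$ with $\deg g_l\le\mu_l$.

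By counting parameters, after removing countably many null sets we may also assume that every section, of any class $p'$, satisfies
\begin{equation}\label{eq:hall}
\sum_{l=j}^{i-1}\min(\nu_l,\mu_l)\le\sum_{l=j}^{i-1}\mu'_l\qquad\text{for all }j<i.
\end{equation}

Define $2\gamma_1=b_1$ and $2\gamma_{l+1}=b_{l+1}-k_lb_l+k_l\gamma_l$. Then $2\gamma_{l+1}>k_l\gamma_l>0$. Since $k_l\ge i-1$, we have $\gamma_1\le\dots\le\gamma_{i-1}$ and $\kappa:=2\gamma_i-\sum_{l<i}\gamma_l>0$. Induction on $j$ gives
\[
\sum_{l\le j}\big(p'_lb_l-\gamma_l(p'_l+d'_l)\big)=-(b_j-\gamma_j)(d'_j-p'_j).
\]
Taking $j=i$ yields $\omega(C')=\kappa+\sum_{l<i}\gamma_l\mu'_l$. In particular, $L=\kappa+\sum_{l<i}\gamma_l\mu_l$.

Under the hypothesis of (b), summation by parts in \eqref{eq:hall} gives $\sum\gamma_l\mu'_l\ge\tau\sum\gamma_l\mu_l$. Therefore $\omega(C')\ge\tau L+(1-\tau)\kappa$.
\end{proof}

\subsection{Families of blow--ups}

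Let $M$ be the product of $X$ with a flat torus $\C^{n-i}/\Gamma$, with coordinate $u$, where $\Gamma$ is a large square lattice. The interior of $E(b)$ embeds symplectically in the contractible open set $O=\C^i\times(\text{open cube})\subset M$.

Let $\Sigma$ be a closed Riemann surface of positive genus. Let $V=V_1\oplus\dots\oplus V_n$ be a sum of Hermitian line bundles on $\Sigma$, of degrees $v_l$. Assume that $v_l=0$ for $l<i$, that $v_i>0$ and that $\sum v_l=0$. A \emph{family of charts} is a smooth family of germs of embeddings $\varphi_s:(V_s,0)\to O$, for $s\in\Sigma$, such that $\varphi_s^*\omega$ tames the complex structure of $V_s$ at $0$.

Given such a family, choose tame structures $J_s$ on $M$ for which $\varphi_s$ is holomorphic near $0$. Perform the toric modification of Review \ref{rev:blowup} in each chart. This gives a closed manifold $Y\to\Sigma$ of dimension $2n+2$, with almost complex fibers. Extend their structures to a $J$ on $Y$ for which the projection is holomorphic. Every $J$--holomorphic sphere then lies in a fiber.

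The divisors $D$ and $D'$ define cohomology classes on $Y$. The line bundle $\mathcal O(-D')$ has a curvature form $\beta$ that is supported in the charts and fiberwise positive near the exceptional locus. The form $\omega+\epsilon\beta+R\,\omega_\Sigma$ tames $J$ if $\epsilon$ is small and then $R$ is large. The same construction works with a parameter, and the set of taming forms is convex. So the symplectic deformation class of $Y$ depends only on the homotopy class of the family of charts.

Germs deformation retract to their $1$--jets, the set $O$ is contractible, and tame linear frames retract to unitary frames. Hence that homotopy class is determined by the trivialization of $V$ that the derivatives define. Homotopy classes of trivializations form a torsor over $[\Sigma,U(n)]=H^1(\Sigma;\Z)$, where the identification is given by the determinant.

\begin{lemma}[Curve count]\label{lem:count}
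For every family of charts there is a class $A\in H_2(Y;\Z)$ with $\omega\cdot A=L$, $D\cdot A=1$ and $GW_A\ne0$.
\end{lemma}

\begin{proof}
(The model) Trivialize $V_l$ for $l<i$. Choose sections $\sigma_l$ of $V_l$ for $l\ge i$, such that $\sigma_i$ has $v_i$ nondegenerate positive zeros and the other $\sigma_l$ do not vanish there. The section $(\sigma_i,\dots,\sigma_n)$ is nowhere zero, and its complement has degree zero. So it is the first column of an isomorphism $\Theta:\Sigma\times\C^{n-i+1}\to V_i\oplus\dots\oplus V_n$. Let $\sigma'$ be a section of $V_i$ that does not vanish at the zeros of $\sigma_i$.

Near each zero we arrange, in local unitary trivializations, that $\sigma_i$ is a holomorphic coordinate on $\Sigma$ and that $\sigma'$ and the other entries of $\Theta$ are constant. Define charts, centered at the point $o\in O$ where $z=0$, by
\[
z_l=w_l-g_l(w_i)\quad(l<i),\qquad(z_i,\dots,z_n)=\Theta_s(w_i,u)+w_i^2\,(\sigma'(s),0,\dots,0).
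\]
Multiplying the last column of $\Theta$ by circle valued functions realizes every homotopy class of charts. So it suffices to treat this model.

Take each $J_s$ to be the integrable structure of $M$. Take $J$ to be the natural integrable structure near the fibers over the zeros of $\sigma_i$. At such a zero $s$, the coordinate $z_l$ has order exactly $\mu_l$ along $C\times\{0\}$, for every $l$. Let $\widetilde C_s\subset Y$ be the lift of this curve, and let $A$ be the class of one such lift. Then $\omega\cdot A=L$ and $D\cdot A=1$. Moreover,
\[
c_1(A)=\sum_{l\le i}(p_l+d_l)-\Big(\sum_{l\le n}\mu_l-1\Big)=2-n,
\]
so $GW_A$ is defined.

(Classification) Put $\Omega=[\omega]-LD$, so that $\Omega\cdot A=0$. Consider a stable map in class $A$, in the fiber over $s$. One component has degree one over $w_i$, and the others have degree zero. All have constant torus coordinate. We evaluate $\Omega$ on each nonconstant component $C'$.
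\begin{itemize}
\item[$\cdot$] If $C'$ is contracted in $M$, then $\Omega\cdot C'\ge0$. If its image misses $o$, then $\Omega\cdot C'>0$.
\item[$\cdot$] Suppose that $C'$ has degree zero, is not contracted, and passes through $o$. Then $w_i=0$ on $C'$. Let $l<i$ be the largest index for which $w_l$ is nonconstant on $C'$. Then $w_l$ has degree $p'_l>0$, so $\tau(C')\le p'_l/\mu_l$. Also $\omega(C')\ge p'_lb_l>p'_lL/\mu_l$. Hence $\Omega\cdot C'>0$.
\item[$\cdot$] Suppose that $C'$ is a section through $o$. Along it, $z_i=\sigma_i(s)t+\sigma'(s)t^2$ and $z_l=\sigma_l(s)t$ for $l>i$. So $\tau(C')\le1$, with equality only if $\sigma_i(s)=0$. By Lemma \ref{lem:pade}(b), $\Omega\cdot C'\ge0$, with equality only if $\tau(C')=1$.
\end{itemize}
These values sum to zero, so each is zero. Thus $\sigma_i(s)=0$, the degree one component is a section with $\tau=1$, and all other components are contracted in $M$. The section therefore has class $p$, and it equals $C$ by Lemma \ref{lem:pade}(a). The other components have total $D'$--degree zero, so they are constant. The stable map is $\widetilde C_s$.

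(Regularity) The normal bundle of $\widetilde C_s$ has Euler characteristic zero, so it suffices to show that it has no nonzero holomorphic sections. Consider a first order deformation, parametrized by $t=w_i$. It moves $s$ and $u$ by constants $\dot s$ and $\dot u$, and it moves the parameter of the intersection with $D_\mu$ by some $\dot t$. By Review \ref{rev:blowup}, each $z_l$ still vanishes to order $\mu_l$ at that parameter.

The vanishing of $(z_i,\dots,z_n)$ gives $\Theta_s(\dot t,\dot u)=0$, so $\dot t=0$ and $\dot u=0$. The second order vanishing of $z_i$ then gives $\dot s=0$. The conditions for $l<i$ and Lemma \ref{lem:pade}(a) now show that the deformation is zero. By Review \ref{rev:GW}, $GW_A>0$.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:curve} and Theorem \ref{thm:thin}}

\begin{proof}[Proof of Proposition \ref{prop:curve}]
Suppose that $\Phi_*v=0$. We may assume that $v_i>0$, and Theorem \ref{thm:main} gives $\sum v_l=0$. The loop $t\mapsto\Phi(tv)$ bounds a family of embeddings over a compact oriented surface of positive genus. We may take this family to be smooth \cite[\S4]{CM}.

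Attach a disk that carries the inclusion, using $U_{tv}$ as a clutching function for the domain. With a suitable orientation, we obtain $\Sigma$ and $V$ as above. We also obtain symplectic embeddings $\varphi_s$ into $O$ of the ellipsoids $E(a)\subset V_s$. These ellipsoids contain $E(L/\mu_1,\dots,L/\mu_n)$. Choose $J_s$ so that $\varphi_s$ is holomorphic on this smaller ellipsoid.

By Lemma \ref{lem:count}, some fiber of $Y$ contains a stable map in class $A$. Let $u_1,\dots,u_r$ be the nonconstant components of its projection to $M$. There is at least one, since $\omega\cdot A>0$. Contracted components meet $D$ nonpositively, so $\sum\tau(u_j)\ge D\cdot A=1$. Lemma \ref{lem:mono} now gives $L=\sum\omega(u_j)>L$, a contradiction.
\end{proof}

If $\Phi_*$ is injective on $H_1(T^n;\Z)$, then it is injective on all integral homology. Indeed, $\Phi^*$ is then onto in rational cohomology, because that ring is generated in degree one, and $H_*(T^n;\Z)$ is torsion free.

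\begin{proof}[Proof of Theorem \ref{thm:thin}]
Put $c_j=b_j/a_j>1$, and take $R\ge2$.

(Part (a)) The hypothesis implies $c_j<2$ for $j<n$. Fix $i<n$, and put $\Lambda=2a_i$ and $k_l=\lceil b_{l+1}/b_l\rceil-1$. For large $R$ we have $k_l\ge i-1$ and $k_lb_l/b_{l+1}=1+O(1/R)$. For $l=i-1,\dots,1$, let $p_l\ge0$ be the least integer with $\mu_la_l\ge\Lambda$. Since $\mu_l=2p_l+k_ld_{l+1}+1$,
\begin{equation}\label{eq:p}
\frac{2p_lb_l}\Lambda=\max\Big(0,\ c_l-\frac{k_ld_{l+1}b_l}\Lambda\Big)+O(1/R).
\end{equation}
Define $\alpha_i=c_i/2$ and $\alpha_l=(c_l+\alpha_{l+1})/2$. Then $\alpha_1=\sum_{j\le i}2^{-j}c_j\le1-\epsilon$. Since $\alpha_{l+1}=2\alpha_l-c_l$, every $\alpha_l$ is less than $1$. Descending induction with \eqref{eq:p} shows that both $d_lb_l/\Lambda$ and $\sum_{j=l}^ip_jb_j/\Lambda$ equal $\alpha_l+O(1/R)$.

So $L\le\Lambda$ for large $R$, and hence $L\le\mu_la_l$ for all $l\le n$. Proposition \ref{prop:curve} therefore applies for every $i<n$. A class in $\ker\Phi_*\subset\Z^n$ thus has $v_1=\dots=v_{n-1}=0$. It also has $\sum v_l=0$, so it is zero.

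(Part (b)) Let $i=n-1$ and $t_0=\bar a_i=2a_i$. For $j=1,\dots,i-1$, put $k_j=\lfloor t_{j-1}/b_j\rfloor+1$ and $t_j=\min(t_{j-1},k_ja_j)$. The interval $(k_ja_j,k_jb_j)$ contains $(t_j,t_{j-1}]$, and $t_j\le t_{j-1}/c_j+a_j$. Therefore
\[
\frac{t_{i-1}}{b_i}\le\frac2{c_1\cdots c_i}+\frac nR<1
\]
for large $R$. So these intervals cover $\Delta_i$, and Proposition \ref{prop:contract} applies.
\end{proof}

\begin{example}\label{ex:36}
Let $a=(1,\,2,\,3.6)$ and $b=(1.55,\,2.05,\,4)$. The index $1$ is separated. The index $2$ is not, because $(2a_1,2b_1)$ and $(3a_1,3b_1)$ cover $[b_2,a_3]$. However, Proposition \ref{prop:curve} applies with $i=2$ and $k_1=p_1=1$, which give $\mu=(4,2,1)$ and $L=3.6$. Together with Theorem \ref{thm:main}, it shows that $\Phi_*$ is injective on integral homology.
\end{example}

\section{Spaces of symplectic embeddings}\label{sec:spaces}

It remains to prove Proposition \ref{prop:contract}. We construct equivariant embeddings in dimension four and transport them to higher dimensions. In this section the size vectors other than $a$ and $b$ need not be ordered, and inequalities between vectors are taken entrywise.

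\subsection{Suspension and mutation}

The first lemma is a version for families of a construction from \cite{BH}.

\begin{lemma}[Suspension]\label{lem:susp}
Let $p,c\in(0,\infty)^2$, and let $e<e'$ in $(0,\infty)^{n-2}$. There is a continuous map
\[
S:\Emb(E(p),E(c))\to\Emb(E(p,e),E(c,e'))
\]
that sends $U_\theta$ to $U_\theta\times\op{Id}$. If $\varphi$ is the identity on $E(p')\subset E(p)$, then $S\varphi$ is the identity on $E(p',e)$.
\end{lemma}

\begin{proof}
For $(z,w)\in E(p,e)$, put $r=1-H_{e'}(w)>0$ and $u=z/\sqrt r\in E(p)$. Write $\varphi^*\lambda=\lambda+df$ with $f(0)=0$, and define
\[
S\varphi(z,w)=\Big(\sqrt r\,\varphi(u),\ \big(e^{2\pi\ii f(u)/e'_l}w_l\big)_l\Big).
\]
This map preserves $r$. It is therefore injective, and its image lies in the interior of $E(c,e')$. In the coordinates $(u,w)$, the Liouville form is $r\lambda_u+\lambda_w$. Its pullback is
\[
r(\lambda_u+df)+\lambda_w+(1-r)df=r\lambda_u+\lambda_w+df,
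\]
so $S\varphi$ is symplectic. The other assertions follow from the formula.
\end{proof}

\begin{lemma}[Mutation]\label{lem:mut}
Let $k\ge1$ be an integer, and put $h=\pi(k|z_1|^2+|z_2|^2)$. Suppose that $kp\le x<kc$ and $kp\le h_*<\min(kc,d)$. There is a symplectic embedding $\psi:E(p,x)\to\op{int}E(c,d)$ that commutes with the rotations $U_{(kt,t)}$ and is the identity where $h\le h_*$.
\end{lemma}

\begin{proof}
By decreasing $d$, we may assume that $d\le kc$. Choose $h_*<h_0<h_1<d$, and choose a small $\epsilon>0$ with $k(p+\epsilon)<h_0$. Let $\mathbb D(r)\subset\C$ be the open round disk of area $r$.

On $\{z_2\ne0\}$ use the coordinates $(\zeta,h,\phi)$, where $z_2=|z_2|e^{2\pi\ii\phi}$ and $z_1=\zeta e^{2\pi\ii k\phi}$. Then $\zeta\in\mathbb D(h/k)$ and $\omega=\omega_\zeta+dh\wedge d\phi$. The rotations translate $\phi$. A point of $E(p,x)$ with $h>kp$ has $z_2\ne0$ and $\zeta\in\overline{\mathbb D}(p)$.

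There is an area preserving embedding
\[
(\varrho,s):\overline{\mathbb D}(p)\to(0,p+\epsilon)\times(0,1)\quad\text{with}\quad\varrho(\zeta)<\pi|\zeta|^2+\epsilon.
\]
It is obtained by sending concentric circles to nested loops that approximate rectangles \cite[\S3.1]{Sch}. For $h\ge h_0$, define an area preserving embedding $\overline{\mathbb D}(p)\to\mathbb D(h/k)$ by
\[
e_h(\zeta)=\sqrt{(h/k-\varrho(\zeta))/\pi}\;e^{-2\pi\ii s(\zeta)}.
\]
The space of area preserving embeddings of a closed disk in an open disk is connected. So there is a smooth family of such embeddings $g_h:\overline{\mathbb D}(p)\to\mathbb D(h/k)$, for $h>kp$, which is the inclusion for $h\le h_0$ and is $e_h$ for $h\ge h_1$.

The map $(\zeta,h)\mapsto g_h(\zeta)$ pulls $\omega_\zeta$ back to $\omega_\zeta+dh\wedge\alpha_h$, where each $\alpha_h$ is a closed $1$--form on the disk. Write $\alpha_h=-d_\zeta f$ with $f(0,h)=0$, and set
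\[
\psi(\zeta,h,\phi)=(g_h(\zeta),\,h,\,\phi+f(\zeta,h)).
\]
This map is symplectic, injective and equivariant, and it preserves $h$. It is the identity for $h\le h_0$, so it extends by the identity to $E(p,x)$.

Points with $h\le h_1$ are sent into $\{h\le h_1\}\subset\op{int}E(c,d)$. Now let $h\ge h_1$, and write $x_j=\pi|z_j|^2$. The image point has $\pi|z_1|^2=h/k-\varrho$ and $\pi|z_2|^2=k\varrho$, where $\varrho<x_1+\epsilon$. Since $k/d\ge1/c$,
\[
H_{(c,d)}\circ\psi=\frac h{kc}+\varrho\Big(\frac kd-\frac1c\Big)\le\frac{kx_1}d+\frac{x_2}{kc}+\frac{k\epsilon}d\le\max\Big(\frac{kp}d,\frac x{kc}\Big)+\frac{k\epsilon}d.
\]
This is less than $1$ when $\epsilon$ is small.
\end{proof}

\subsection{Null--homotopies}

We say that a vector $c>a$ \emph{contracts} $\ell_i$ if the loop $t\mapsto U_{\ell_i(t)}|_{E(a)}$ is contractible in $\Emb(E(a),E(c))$.

\begin{lemma}\label{lem:base}
If $c>a$ and $c_i>\bar a_i$, then $c$ contracts $\ell_i$.
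\end{lemma}

\begin{proof}
By Lemma \ref{lem:susp}, we may assume that $n=2$ and $i=1$. If $c_1>a_2$, then every unitary map sends $E(a)$ into the interior of $E(c)$, and the loop contracts in $SU(2)$.

Otherwise $2a_1<c_1\le a_2<c_2$. Apply Lemma \ref{lem:mut} with $k=2$, domain $E(a_1,a_2)$, target $E(c_2,c_1)$ and $h_*=2a_1$. Then interchange the coordinates of the target. The result is an embedding $\psi_0\in\Emb(E(a),E(c))$ with
\[
\psi_0\circ U_{(2t,t)}=U_{(t,2t)}\circ\psi_0.
\]
By Theorem \ref{thm:mcduff}, there is a path $\psi_s$ from $\psi_0$ to the inclusion $\psi_1$. The loops
\[
t\mapsto U_{(t,2t)}^{-1}\circ\psi_s\circ U_{(2t,t)}
\]
form a homotopy from a constant loop to $t\mapsto U_{(t,-t)}|_{E(a)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:contract}]
By compactness of $\Delta_i$, we can choose $b'_j\in(a_j,b_j)$ so that the intervals $(k_ja_j,k_jb'_j)$ still cover it. For a number $y$ and a set $N$ of indices less than $i$, let $\mathsf C(y,N)$ be the following statement:
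\begin{center}
every $c>a$ with $c_i>y$ and with $c_l>b'_l$ for all $l\in N$ contracts $\ell_i$.
\end{center}
Lemma \ref{lem:base} is the statement $\mathsf C(\bar a_i,\emptyset)$.

Suppose that $\mathsf C(y,N)$ holds and that $y\in\Delta_i\cap(ka_j,kb'_j)$, where $k=k_j$ and $j\notin N$. We claim that $\mathsf C(ka_j,N\cup\{j\})$ holds. Let $c'$ satisfy the inequalities in the latter statement. Choose $c$ with $c_j$ slightly larger than $a_j$, with $c_i$ slightly larger than $y$, and with each other $c_l$ slightly smaller than $c'_l$. Then $c$ contracts $\ell_i$, and
\[
kc_j\le c_i<kc'_j,\qquad h_*:=\max(kc_j,a_i)<\min(kc'_j,c'_i).
\]
Lemma \ref{lem:mut} gives an embedding $E(c_j,c_i)\to\op{int}E(c'_j,c'_i)$ that is the identity on $E(a_j,a_i)$. Its suspension is an embedding $E(c)\to\op{int}E(c')$ that is the identity on $E(a)$. Composing the null--homotopy with this embedding shows that $c'$ contracts $\ell_i$. This proves the claim.

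Start from $y=\bar a_i$ and apply the claim as long as $y\ge b_i$. Every interval already used lies to the right of the current $y$. So each step uses a new interval, and hence a new index $j$. After finitely many steps we reach $\mathsf C(y,N)$ with $y<b_i$. Taking $c=b$ completes the proof.
\end{proof}

\end{document}
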